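**Chern classes of symmetric powers and log-concavity.**

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The Schur coefficients of $c_k(\mathrm{Sym}^dV)$, for $V$ of rank two, are polynomials in $d$. Bérczi and Fehér conjectured that their coefficients in the basis $\binom dN$ are log-concave. We prove this, and a stronger conjecture of Dong and Zhao, for all Schur indices once $k$ is sufficiently large. The threshold for $k$ is not computed.*

## 0. Introduction.

Let $V$ be a rank two bundle with Chern roots $x,y$. The roots of $\mathrm{Sym}^dV$ are $ix+(d-i)y$, $0\le i\le d$. Expand its Chern classes in Schur polynomials and binomial coefficients:
$$c_k(\mathrm{Sym}^dV)=\sum_{0\le j\le k/2}\ \sum_N B_{k,j,N}\binom dN\, s_{(k-j,j)}(x,y).\tag{0.1}$$
It was conjectured in [BF] (Conjectures 3.2 and 3.3) that the integers $B_{k,j,N}$ are nonnegative and that
$$B_{k,j,N}^2\ge B_{k,j,N-1}B_{k,j,N+1}.\tag{0.2}$$
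Nonnegativity is known (see [DZ], where an earlier argument of Patel is also reported).

The inequality (0.2) was proved in [BF] for $j=0,1$. Dong and Zhao [DZ] proved it for $j\le6$, for $k-2j\le 9$, and in a band of width of order $\sqrt k$ about $j=k/2$. For $k\ge3\cdot10^{40}$ they also proved it when $k-2j\le10^{-13}k$ or $2k-N\le10^{-13}k$. For large $k$ these results cover thin strips along the boundary of the range of $(j,N)$. Here we treat the whole range.

Put $\sigma=x+y$, $\rho=xy$, $\delta=x-y$. Following [DZ], let $T(z)$ be the series inverse to
$$\phi(t)=\frac{e^{-yt}-e^{-xt}}{\delta},$$
and let $E=T'e^{-\sigma T}$, $H=\log(T/z)$. For a symmetric form $R$ of degree $k$, let $[R]_j$ be its coefficient of $s_{(k-j,j)}$. Omitting $k$ and $j$ from the notation, set
$$R_r=[z^k]\,E H^r,\qquad a_r=[R_r]_j\qquad(0\le r\le k).\tag{0.3}$$
Conjecture 8.1 of [DZ], which implies (0.2), says that the sequence $a_r$ is log-concave.

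**Theorem.** *There is a constant $k_0$ such that for all $k\ge k_0$ and all $0\le j\le k/2$,*
$$a_{r+1}^2>a_ra_{r+2}\qquad(0\le r\le k-2).\tag{0.4}$$
*For these $k$ and $j$, the inequality (0.2) holds for every $N$, and is strict whenever $B_{k,j,N}\neq0$.*

Thus both conjectures hold for all but finitely many pairs $(k,j)$. The proof uses compactness, and it does not decide the remaining pairs.

Section 1 collects the algebraic facts. In section 2 we treat the case where $j+r$ is comparable to $k$. Positivity in $\sigma,\rho$ supplies both the global bound on the contour and the lower bound needed near $j=k/2$. In section 3 we treat $j+r=o(k)$. When $j$ and $r$ are of roughly logarithmic size, (0.4) comes down to the log-concavity of $1/\Gamma$.

## 1. The series $E$ and $H$.

Put
$$\ell(Z)=-\delta^{-1}\log(1-\delta Z),\qquad h(Z)=y\ell+\log(\ell/Z),$$
with $\ell=Z$ if $\delta=0$. Parts (a)–(c) of the next lemma are, up to notation, in [DZ], sections 2 and 3. We include the short proofs.

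**Lemma 1.** *(a) The coefficients of $E$ and $H$, and hence the forms $R_r$, are polynomials in $\sigma,\rho$ with nonnegative coefficients. For $n\ge1$ the coefficient of $\sigma^nz^n$ in $H$ is positive.*

*(b) $R_r=[Z^k]\,e^{(k-1)y\ell}h^r$.*

*(c) One has*
$$c_k(\mathrm{Sym}^dV)=\sum_{m}\binom{d+1}{k+m}\frac{(k+m)!}{m!}\,[z^k]E(e^H-1)^m .$$

*(d) If a form $R$ of degree $k$ has nonnegative coefficients in $\sigma,\rho$, then*
$$[R]_j\ge\frac{k-2j+1}{k+1}\,[x^{k-j}y^j]R.$$

**Proof.** Substituting $z=\phi(t)$ gives
$$R_r=\operatorname{Res}_{t=0}\ e^{-\sigma t}\,\big(\log (t/\phi)\big)^r\,\phi^{-k-1}dt.\tag{1.1}$$
Now put $t=\ell(Z)$. Then $\phi=Ze^{-y\ell}$ and $dt=e^{\delta\ell}dZ$, which gives (b).

For (c), let $n=d+1=k+s$ with $s\ge0$. The binomial series gives
$$\prod_{i=0}^{d}(w+dy+i\delta)=n!\,[Z^n]e^{(w+dy)\ell}.$$
The coefficient of $w^s$ is
$$c_k(\mathrm{Sym}^dV)=\frac{n!}{s!}\,[Z^k]e^{(k-1)y\ell}e^{sh}.$$
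Expand $e^{sh}=\sum_m\binom sm(e^h-1)^m$ and use (b). For $n<k$ both sides of (c) vanish.

For (a), the equation $\phi''+\sigma\phi'+\rho\phi=0$ gives
$$T''=\sigma T'^2+\rho zT'^3,\qquad E'=\rho zT'^2E.$$
This proves the assertion about $E$. By Lagrange inversion and the substitution $t=\ell(Z)$,
$$n\,[z^n]H=\operatorname{Res}\frac{dt}{t\phi^n}=[Z^n]\int_0^1e^{(ny+u\delta)\ell}du=\frac1{n!}\int_0^1\prod_{i=0}^{n-1}\big(ny+(i+u)\delta\big)du .$$
The polynomial $\int_0^1\prod_i(i+u-b)\,du$ in $b$ alternates in sign at $b=0,1,\dots,n$. So its roots lie in $(0,n)$, and they are symmetric under $b\mapsto n-b$. Hence $[z^n]H$ is a positive multiple of $\prod(bx+(n-b)y)$, taken over these roots. A pair of roots $b,n-b$ contributes $b(n-b)\sigma^2+(n-2b)^2\rho$, and a root $n/2$ contributes $n\sigma/2$. This proves (a).

Finally, $[R]_j=[q^j](1-q)R(1,q)$. So for $p\le j$,
$$[\sigma^{k-2p}\rho^p]_j=\frac{k-2j+1}{k-j-p+1}\binom{k-2p}{j-p},$$
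while for $p>j$ both coefficients in (d) vanish. This gives (d). ∎

In particular $a_0\ge0$, and $a_r>0$ for $1\le r\le k$. The first terms are
$$E=1+\frac\rho2z^2+\dots,\qquad H=\frac\sigma2z+\frac{5\sigma^2+4\rho}{24}z^2+\dots\tag{1.2}$$

To prove (0.4) it is enough to show the following: *every sequence of triples $(k,j,r)$ with $k\to\infty$, $0\le j\le k/2$, $0\le r\le k-2$ has a subsequence on which (0.4) holds.*

We fix such a sequence and pass to subsequences freely. In particular we assume
$$r/k\to\mu,\qquad j/k\to\beta .$$
Below, $k$ is large, and $c,C$ denote positive constants which may depend on the sequence.

## 2. The case $\mu+\beta>0$.

If $\mu>0$, put $q_1=0$. If $\mu=0$, fix $q_1\in(0,1)$ with $q_1(2+\log(1/q_1))<\beta$. Let
$$\varrho(q)=\frac q{(1+q)^2},\qquad I=\varrho([q_1,1])\subset[0,\tfrac14],\qquad D=k-r\ge2.$$
We write $R_r(\rho)$ for the value of $R_r$ at $\sigma=1$, and $R_r(1,q)$ for its value at $(x,y)=(1,q)$. Thus $R_r(1,q)=(1+q)^kR_r(\varrho(q))$.

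**Lemma 2.** *There is a complex neighborhood $\mathcal N$ of $I$ with the following properties.*

*(a) $R_r$ and $R_{r+1}$ have no zeros in $\mathcal N$, and $k^{-1}\log R_r$ converges uniformly on $\mathcal N$ to a function $S$.*

*(b) The ratio of any two values of $f=R_{r+1}/R_r$ on $\mathcal N$ is bounded. The functions*
$$\gamma_k=D\,\big(1-R_rR_{r+2}/R_{r+1}^2\big)$$
*converge uniformly on $\mathcal N$ to a function $\gamma$ which is positive on $I$.*

*(c) $1-2\rho S'(\rho)>0$ on $I$. If $\mu=0$, then*
$$q\frac d{dq}\big(\log(1+q)+S(\varrho(q))\big)<\beta\quad\text{at }q=q_1.$$

**Proof.** Put $x=(1+\delta)/2$, $y=(1-\delta)/2$. The interval $I$ corresponds to an interval $0\le\delta\le\delta_1\le 1$, with $\delta_1<1$ if $\mu=0$. The map $\delta\mapsto\rho$ is open, so it suffices to work in a complex neighborhood of $[0,\delta_1]$. For real $\delta$ in this interval, $\ell$ and $h$ have nonnegative coefficients. Indeed, $\log(\ell/Z)$ is the series $H$ at $(x,y)=(\delta,0)$.

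*Suppose $\mu<1$.* We apply the saddle point method for large powers (cf. [FS], VIII.8) to Lemma 1(b). For real $\delta$ the function
$$\Theta=y\ell+\mu\log h-\log Z\qquad(0<Z<1/\delta)$$
is strictly convex in $\log Z$. Its derivative in $\log Z$ increases from $\mu-1<0$ to $+\infty$, so it has a unique critical point, which is nondegenerate.

On the circle through this point, $|e^{y\ell}||h|^\mu$ is maximal only at this point. For $y>0$ this is true of the first factor. For $y=0$ we have $\mu>0$, and all nonconstant coefficients of $h$ are positive.

Now replace $\mu$ by $r/k$, and let $\delta$ be complex and close to $[0,\delta_1]$. The critical point moves analytically to a point $Z_k$. By compactness, the part of the circle $Z=Z_ke^{i\alpha}$ outside a small arc about $\alpha=0$ remains exponentially negligible. On that arc
$$\Theta(Z)-\Theta(Z_k)=-\Theta''\alpha^2/2+O(\alpha^3),\qquad \operatorname{Re}\Theta''\ge c,$$
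where $\Theta''$ is the second derivative in $\log Z$. Therefore, uniformly in $\delta$,
$$R_r=(1+o(1))\,e^{-y\ell+k\Theta}(2\pi k\Theta'')^{-1/2}\big|_{Z_k}.$$
This gives (a).

Let $W=h(Z)/h(Z_k)-1$. Inserting $W$ into the integral multiplies it by $o(k^{-1/2})$. Inserting $W^2$ multiplies it by $-k^{-1}\big((Zh'/h)^2/\Theta''+o(1)\big)$. This gives (b), with $f\sim h(Z_k)$ and $\gamma=(1-\mu)(Zh'/h)^2/\Theta''$.

For (c), put $\mathcal S(x,y)=\log\sigma+S(\rho/\sigma^2)$. In the variable $t=\ell(Z)$, this is the critical value of
$$-\log\phi+\mu\log\log(t/\phi).$$
So the differential of $\mathcal S$ in $(x,y)$ is proportional to that of $\log\phi$ at the critical $t$. The factor is fixed by $x\mathcal S_x+y\mathcal S_y=1$. Write
$$\phi=te^{-\sigma t/2}\,\frac{\sinh v}v,\qquad v=\frac{\delta t}2,\qquad\Lambda=\coth v-\frac1v .$$
We obtain
$$1-\frac{2\rho}{\sigma^2}S'=\sigma\frac{\partial\mathcal S}{\partial\sigma}\Big|_\rho=\frac{\sigma(1-\sigma\Lambda/\delta)}{\sigma-\delta\Lambda},\qquad y\mathcal S_y=\frac{y(1+\Lambda)}{\sigma-\delta\Lambda}.\tag{2.1}$$
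Since $t/\phi=e^h$ is increasing, $\phi'\ge0$ at the critical point. For $\delta>0$ this means $\tanh v\le\delta/\sigma$, that is, $e^{2v}\le x/y$. For $\delta=0$ it means $t\le2/\sigma$.

As $\Lambda<\tanh v$ for $v>0$, the first expression in (2.1) is positive. This remains true at $\delta=0$, where $\sigma\Lambda/\delta=\sigma t/6\le1/3$. As $1-\Lambda\ge1/(1+v)$, the second expression is at most
$$2q(1+v)\le q(2+\log(1/q)),\qquad q=y/x.$$
This proves (c).

*Suppose $\mu=1$*, so that $D=o(k)$. Put $\Xi=y\ell+(r/k)\log(h/Z)$. This function is analytic near $Z=0$, and $\Xi'(0)\ge c$ for real $\delta\in[0,1]$. We have
$$R_{r+i}=[Z^D]\,e^{-y\ell}e^{k\Xi}h^i.$$
Let $Z_k$ be the small solution of $Z\Xi'=D/k$; then $|Z_k|\asymp D/k$. On the circle $Z=Z_ke^{i\alpha}$,
$$k\Xi(Z)-k\Xi(Z_k)=D(e^{i\alpha}-1)+o(D\alpha^2),$$
$$e^{-y\ell}=1+o(1),\qquad W=e^{i\alpha}-1+o(|\alpha|).$$
For an integer $n\ge1$, expansion of the exponential shows that
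$$\frac1{2\pi}\int_{-\pi}^{\pi}(e^{i\alpha}-1)^p\,e^{n(e^{i\alpha}-1-i\alpha)}d\alpha=\frac{n^ne^{-n}}{n!}\cdot\begin{cases}1,&p=0,\\0,&p=1,\\-1/n,&p=2.\end{cases}\tag{2.2}$$
The exponential in the integrand is bounded by $e^{-cn\alpha^2}$, and $n^ne^{-n}/n!\asymp n^{-1/2}$. So the integral for $R_r$ is asymptotic to its model (2.2) with $n=D$. Inserting $W$ or $W^2$ multiplies it by $o(D^{-1/2})$ or $-(1+o(1))/D$ respectively. The lemma follows, with $S=-\log2$, $f\sim Z_k/2$ and $\gamma=1$. ∎

If $j=0$, then $0\in I$ and $a_{r+i}=R_{r+i}(0)$, so (0.4) follows from Lemma 2(b). For the rest of this section $j\ge1$.

**The contour.** Put $P(q)=R_r(1,q)$ and $K(q)=qP'/P$. By symmetry $K(1)=k/2$. Also $K(q_1)<j$, by Lemma 2(c) if $\mu=0$ and trivially otherwise. Choose $q_0\in(q_1,1]$ with $K(q_0)=j$, and set
$$M=kq_0,\qquad w=\frac{k-2j+1}k,\qquad\rho_0=\varrho(q_0),\qquad f_0=f(\rho_0),\qquad q=q_0e^{i\theta}\quad(|\theta|\le\pi).$$

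For a small constant $c_1>0$ we have
$$|1+q|\le\sigma':=(1+q_0)(1-c_1q_0\theta^2).$$
By Lemma 1(a), $|R_{r+i}(1,q)|\le\sigma'^kR_{r+i}(q_0/\sigma'^2)$. If $c_1$ is small enough, then for $\sigma'\le\sigma\le1+q_0$ the point $q_0/\sigma^2$ stays close to $I$. There, by Lemma 2(c), the derivative of $\log(\sigma^kR_r(q_0/\sigma^2))$ in $\log\sigma$ is at least $ck$. Together with Lemma 2(b), this gives
$$|P(q)|\le P(q_0)e^{-cM\theta^2},\qquad|R_{r+i}(1,q)|\le Cf_0^iP(q_0)e^{-cM\theta^2}\quad(i=1,2).\tag{2.3}$$

The first bound holds with any point of $[q_1,1]$ in place of $q_0$. Letting $\theta\to0$ in it gives $K'\ge ck$ on that interval. By Lemma 2(a), each derivative of $\log P$ is $O(k)$ near the interval. Hence
$$K'\asymp k,\qquad M\ge cj\ge c,\qquad w\asymp1-q_0+1/k.\tag{2.4}$$

Next we claim that
$$\frac1{2\pi}\int_{-\pi}^\pi \frac{P(q)}{P(q_0)}e^{-ij\theta}d\theta\ge cM^{-1/2}.$$
If $M\to\infty$, the integrand near $0$ is $\exp(-q_0K'(q_0)\theta^2/2+O(M|\theta|^3))$, and (2.3) gives dominated convergence. If $M$ is bounded, so is $j$. The integrand is then $\exp(j(e^{i\theta}-1-i\theta)+o(1))$, and we use (2.2). This proves the claim. By Lemma 1(d),
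$$a_r\ge c\,w\,M^{-1/2}P(q_0)q_0^{-j}.\tag{2.5}$$

**Moments.** Fix a small $\eta>0$. On the arc $q_0|\theta|\le\eta$, the point $\varrho(q)$ lies in a small disc about $\rho_0$ contained in $\mathcal N$. For a function $g$ of $\rho$ put
$$\langle g\rangle=\frac1{2\pi a_r}\int_{q_0|\theta|\le\eta}g(\varrho(q))\,(1-q)P(q)q^{-j}d\theta .$$
This is real when $g$ is analytic and real on the real axis. By (2.3) and (2.5),
$$\frac{a_{r+i}}{a_rf_0^i}=\Big\langle\frac{R_{r+i}}{R_rf_0^i}\Big\rangle+O(e^{-ck})\qquad(i=0,1,2).\tag{2.6}$$

The density defining $\langle\cdot\rangle$ has modulus at most $Cw^{-1}(w+|\theta|)M^{1/2}e^{-cM\theta^2}$. Its total variation can be as large as $\sqrt k$ near $j=k/2$. This is compensated by $\varrho'(1)=0$, which gives, for $\Delta=\rho-\rho_0$,
$$|\Delta|\le Cq_0|\theta|(w+|\theta|).$$
For $n=1,2,3$, the integral of $|\Delta|^n$ against the modulus of the density is therefore at most
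$$Cw^{-1}(w+M^{-1/2})^{n+1}(q_0/k)^{n/2}\le C(w^2q_0/k)^{n/2}+Ck^{1/2-n}.\tag{2.7}$$
For the last inequality, note that if $w\sqrt M$ is small, then (2.4) forces $q_0\ge1/2$, while always $w\ge1/k$. In particular, the first absolute moment is $O(k^{-1/2})$ and the third is $o(1/k)$.

We also have
$$\langle\Delta^2\rangle\le o(1/k).\tag{2.8}$$
If $w^2q_0\to0$, this follows from (2.7). Otherwise we may assume, by (2.4), that $q_0$ tends to a point of $(0,1)$. The Gaussian approximation used above then gives
$$\langle\Delta^2\rangle=-(1+o(1))\,\frac{(q_0\varrho'(q_0))^2}{q_0K'(q_0)}<0 .$$

**Conclusion.** By Lemma 2(b) and Cauchy's estimates,
$$F:=f/f_0=1+b\Delta+O(\Delta^2),$$
with $b$ real and bounded. Also $R_{r+2}/R_r=f^2(1-\gamma_k/D)$. So (2.6) and (2.7) give
$$\frac{a_ra_{r+2}-a_{r+1}^2}{a_r^2f_0^2}=\langle(F-1)^2\rangle-\langle F-1\rangle^2-\frac{\langle F^2\gamma_k\rangle}D+O(e^{-ck})$$
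$$\le b^2\langle\Delta^2\rangle+o(1/k)-\frac{\gamma(\rho_0)+o(1)}D .$$
Since $\gamma\ge c$ on $I$ and $D\le k$, this is negative by (2.8). Thus (0.4) holds.

## 3. The case $j+r=o(k)$.

By (1.1), $R_r$ is the part of degree $k$ of $e^{-\sigma}Q^{k+1}(\log Q)^r$, where $Q=1/\phi(1)$. In this section we put
$$t=x-y,\qquad X=1-e^{-t},\qquad U=\log Q=y+\log(t/X).$$
The number $a_r$ is the coefficient of $x^{k-j+1}y^j$ in $(x-y)R_r$. Write it as a Cauchy integral with $|y|\ll|x|$, and pass to the variables $X,y$. This gives
$$a_{r+n}=\frac1{(2\pi i)^2}\oint\!\!\oint U^{r+n}\,t^j\,e^{(k-1)y}\Big(1+\frac yt\Big)^{-(k-j+2)}\frac{dX}{X^{k+1}}\frac{dy}{y^{j+1}}.\tag{3.1}$$
Here $t=-\log(1-X)$ and $\log(t/X)$ are analytic for $X\notin[1,\infty)$. The $X$-contour may be deformed in this cut plane as long as $|t|>|y|$. Note that $|t|\ge\log(1+|X|)$.

For a real number $U_0$, let $I_n$ be the integral (3.1) with $U^{r+n}$ replaced by $U^r(U-U_0)^n$. The numbers $I_n$ are real, and
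$$a_ra_{r+2}-a_{r+1}^2=I_0I_2-I_1^2.\tag{3.2}$$
We may assume that $(j+r/\log\log k)/\log k$ is either bounded or tends to infinity.

**The bounded case.** Put
$$L=\log k,\qquad U_0=\log L,\qquad\nu=(j+r/\log L)/L,\qquad A=k^{j-1}(L-1)^jU_0^r/j!\,.$$
Take $|y|=(j+1)/k$. For $X$ we use a Hankel contour as in [FO]: the circle $|X|=1+L^3/k$, with a notch around the cut at distance $1/k$.

On the circle, $c\le|t|\le2L$, $|U|\le2U_0$ and $|X|^{-k}\le e^{-L^3/2}$. Since $j+r=O(L\log L)$, the circle contributes $O(Ae^{-L^3/3})$ to $I_n$ for $n\le2$.

On the notch put $X=1-\zeta/k$. Then $1\le|\zeta|\le2L^3$, $t=L-\log\zeta$ and $U=\log t+O(L^3/k)$. Up to a factor $1+O(L^6/k)$, the integrand of $I_0$ is
$$e^\zeta\,t^j(\log t)^r\,e^{ky(1-1/t)}y^{-j-1}.$$
Integration of the last two factors in $y$ gives $k^j(1-1/t)^j/j!$. The integral of their modulus exceeds the modulus of this value by at most a factor $C\sqrt{j+1}$, so the errors remain negligible. Moreover, uniformly on the notch,
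$$\Big(\frac{t-1}{L-1}\Big)^j\Big(\frac{\log t}{U_0}\Big)^r=(1+o(1))\zeta^{-\nu},\qquad L(\log t-U_0)=-\log\zeta+o(1).$$
Let $G=1/\Gamma$. Hankel's formula $G(\nu)=\frac1{2\pi i}\int e^\zeta\zeta^{-\nu}d\zeta$ and dominated convergence now give
$$I_n=AL^{-n}\big(G^{(n)}(\nu)+o(1)\big)\qquad(n=0,1,2).\tag{3.3}$$
For $\nu>0$ we have
$$GG''-G'^2=-G^2\sum_{n\ge0}\frac1{(\nu+n)^2}\le-\frac1{\Gamma(1+\nu)^2},$$
and by continuity the bound holds at $\nu=0$ too. Since $\nu$ is bounded, (3.2) is negative.

**The unbounded case.** Put
$$\Phi(t,y)=r\log U+j\log t+(k-1)y-(k-j+2)\log(1+y/t)-k\log X .$$
By the intermediate value theorem, the equation $ke^{-t}=(j+r/\log t)/t$ has a solution $L^*\in[e,\log k]$. As $j+r=o(k)$, we have $L^*\to\infty$. The common value $\nu$ of the two sides tends to infinity, by the assumption of this case.

On the rectangle $|t-L^*|\le1$, $j/2k\le y\le2j/k$, direct differentiation gives
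$$\Phi_t=\nu\big(1-e^{L^*-t}+o(1)\big),\qquad\Phi_y=k(1+o(1)).$$
By the Poincaré–Miranda theorem there is a point $(L,y_0)$ of the rectangle at which $\Phi_t=0$ and $y_0\Phi_y=j$. It satisfies $L=L^*+o(1)$ and $y_0=(1+o(1))j/k$. If $j=0$, then $y_0=0$, the $y$-integral is evaluation at $0$, and the variable $\theta$ below is to be omitted.

Let $U_0=U(L,y_0)$, so that $U_0\sim\log L$. We integrate over the torus
$$X=(1-e^{-L})e^{i\alpha},\qquad y=y_0e^{i\theta}.$$
Put $\zeta=e^L(1-X)$ and $\xi=\log|\zeta|$. Then $t=L-\log\zeta$, $\operatorname{Re}\zeta\ge1$ and $0\le\xi\le L+1$. We claim that on the whole torus
$$\operatorname{Re}\Phi(t,y)-\Phi(L,y_0)\le-c\nu\xi-cj\theta^2.\tag{3.4}$$
Since $|X|$ is constant, there are four factors to estimate.

(i) From $\operatorname{Re}\zeta\ge1$ we get $(\arg\zeta)^2\le2\xi$. Hence $|t|^2\le(L-\xi)^2+2\xi$, and
$$j\log|t/L|\le-\frac{j\xi}{3L}.$$

(ii) By the same bound on $|t|$, we have $-C\le\operatorname{Re}U\le U_0-\xi/(3L)$. The imaginary part of $U$ is bounded. For $\xi\le L/2$ we have $(\arg t)^2\le C\xi/L^2$ and $\alpha^2\le C\xi e^{-L}$, so that $(\operatorname{Im}U)^2\le C(\xi/L^2+y_0^2\theta^2)$. As $U_0\to\infty$, it follows for all $\xi$ that
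$$|U/U_0|^2\le1-\frac{\xi}{4LU_0}+Cy_0^2\theta^2.$$
Thus $r\log|U/U_0|\le-cr\xi/(L\log L)+o(j\theta^2)$.

(iii) We have $(k-1)\operatorname{Re}(y-y_0)\le-cj\theta^2$.

(iv) For $\xi\le L/2$, the quantity $k\log|1+y/t|$ differs from its value at $(L,y_0)$ by $O\big(\frac jL(\theta^2+\xi/L)\big)$. For $\xi>L/2$ we have $c\le|t|\le0.6L$, and the difference is $O(j/|t|)=o\big(j\log|L/t|\big)$. In both cases it is absorbed by (i) and (iii).

Since $\nu\sim(j+r/\log L)/L$, this proves (3.4).

Now put $\alpha=ue^{-L}/\sqrt\nu$ and $\theta=v/\sqrt j$. Then $|\zeta|^2\ge1+cu^2/\nu$. So (3.4) gives
$$\big|e^{\Phi-\Phi(L,y_0)}\big|\le C(1+u^2)^{-2}e^{-cv^2}.\tag{3.5}$$
For complex $|t-L|\le1$, $|y|\le y_0$ we have
$$\Phi_{tt}=\nu(e^{L-t}+o(1)),\qquad\Phi_{ty}=O(\nu+k/L^2),\qquad\Phi_{yy}=o(k).$$
For bounded $u,v$ we have $t-L=(iu+o(1))/\sqrt\nu$ and $y-y_0=O(\sqrt j/k)$. Using $j\le CL\nu$, Taylor's formula gives
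$$\Phi-\Phi(L,y_0)-ij\theta=-u^2/2+j(e^{i\theta}-1-i\theta)+o(1).$$

Put $\varepsilon_1=1/(L\sqrt\nu)$ and $\varepsilon_2=\sqrt j/k$. For bounded $u,v$,
$$U-U_0=\varepsilon_1(iu+o(1))+y_0(e^{i\theta}-1).$$
On the whole torus, considering $\xi\le L/2$ and $\xi>L/2$ separately,
$$|U-U_0|\le C(|\zeta-1|/L+y_0|\theta|)\le C(\varepsilon_1|u|+\varepsilon_2|v|).$$
By (3.5) we may therefore compute $I_0$ and $I_2$ to leading order with the product of the Gaussian weight in $u$ and the weight (2.2) in $\theta$. We get $I_0>0$ and
$$I_2/I_0=-(1+o(1))(\varepsilon_1^2+\varepsilon_2^2)<0.$$
So (3.2) is negative. This completes the proof of (0.4).

The rest of the theorem follows by the transfer used in [DZ], section 4, which rests on an argument of [FM].

**Corollary.** *Let $k\ge k_0$, and write $[c_k(\mathrm{Sym}^dV)]_j=\sum_Ng_N\binom{d+1}N$. Then the sequence $g_N(N-k)!/N!$, $k\le N\le2k$, is log-concave. Consequently (0.2) holds, strictly if $B_{k,j,N}\ne0$.*

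**Proof.** By Lemma 1(c), $g_N$ vanishes outside $k\le N\le 2k$, and
$$g_{k+m}=\frac{(k+m)!}{m!}\psi_m,\qquad\psi_m=\sum_ra_r[t^r](e^t-1)^m.$$
Here $\psi_0\ge0$, and $\psi_m>0$ for $1\le m\le k$. Fix $m\ge1$ and put
$$b_i=\sum_na_{i+n}[t^n](e^t-1)^{m-1}.$$
Convolution preserves the class of nonnegative log-concave sequences without internal zeros. By (0.4), the sequence $(b_i)$ belongs to this class, so $b_0b_{i+l}\le b_ib_l$ for $i,l\ge0$. Hence
$$\psi_{m-1}\psi_{m+1}=\sum_{i,l\ge1}\frac{b_0b_{i+l}}{i!\,l!}\le\Big(\sum_{i\ge1}\frac{b_i}{i!}\Big)^2=\psi_m^2.$$
Since $(k+m)!/m!$ is strictly log-concave in $m$, we have $g_N^2>g_{N-1}g_{N+1}$ whenever $g_N\neq0$. Finally $B_N:=B_{k,j,N}=g_N+g_{N+1}$, so
$$B_N^2-B_{N-1}B_{N+1}=(g_N^2-g_{N-1}g_{N+1})+(g_{N+1}^2-g_Ng_{N+2})+(g_Ng_{N+1}-g_{N-1}g_{N+2}).$$
All three terms are nonnegative, and one of the first two is positive if $B_N\ne0$. ∎

## 4. Concluding remarks.

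1. **Example.** For $k=2$, $j=1$, formula (1.2) gives $(a_0,a_1,a_2)=(\frac12,\frac38,\frac14)$. Then $(g_2,g_3,g_4)=(1,3,3)$, and the coefficient of $s_{(1,1)}$ in $c_2(\mathrm{Sym}^dV)$ is
$$\binom d1+4\binom d2+6\binom d3+3\binom d4 .$$
The polynomial $1+4z+6z^2+3z^3=(1+z)(1+3z+3z^2)$ has non-real zeros. So, as noted in [BF], (0.2) cannot be deduced from real-rootedness.

2. By [DZ], Theorem 1.5, the inequality (0.2) holds if $j\le6$ or $k-2j\le9$. What is left of the conjecture of Bérczi and Fehér is therefore the finite set of pairs with $j\ge7$, $k-2j\ge10$ and $k<k_0$.

## References

[BF] G. Bérczi, L. M. Fehér, Positivity in classical enumerative geometry: a case study in synchronized AI-assisted mathematics, arXiv:2605.25271.

[DZ] H.-C. Dong, C. Zhao, Positivity and uniform log-concavity for rank-two Chern coefficients, arXiv:2611.24563.

[FM] S. Foldes, L. Major, Log-concavity of rows of Pascal type triangles, Utilitas Math. 116 (2020).

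[FO] P. Flajolet, A. Odlyzko, Singularity analysis of generating functions, SIAM J. Discrete Math. 3 (1990), 216–240.

[FS] P. Flajolet, R. Sedgewick, Analytic Combinatorics, Cambridge University Press, 2009.
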